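\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\ten}{\otimes}
\newcommand{\lperp}[1]{{}^{\perp}#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\Gfd}{Gfd}
\newcommand{\CGpd}{C\textnormal{-}\!\Gpd_A}
\newcommand{\CGid}{C\textnormal{-}\!\Gid_A}
\newcommand{\CGfd}{C\textnormal{-}\!\Gfd_A}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
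\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gorenstein dimensions and trivial extensions]
{Gorenstein dimensions and trivial extensions: a short proof of the
Holm--J\o rgensen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a semi-dualizing module over a commutative noetherian ring
$A$. Holm and J\o rgensen proved that the $C$--Gorenstein projective,
injective and flat dimensions of an $A$--complex equal its ordinary
Gorenstein dimensions over $A\ltimes C$.

\medskip\noindent
We derive all three equalities from one elementary proposition about
exact functors, applied to the two ring homomorphisms
$A\to A\ltimes C\to A$. No earlier result on Gorenstein dimensions is
used.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A semi-dualizing module $C$ over a commutative noetherian ring $A$
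leads to two kinds of Gorenstein dimensions. One can resolve an
$A$--complex by $C$--Gorenstein modules, or one can regard it as a
complex over the trivial extension $A\ltimes C$ and take its ordinary
Gorenstein dimensions there. The main theorem of Holm and J\o rgensen
\cite[Theorem 2.16]{HJ} says that the outcome is the same:
\begin{gather*}
  \CGpd M=\Gpd_{A\ltimes C}M, \qquad \CGfd M=\Gfd_{A\ltimes C}M,\\
  \CGid N=\Gid_{A\ltimes C}N,
\end{gather*}
whenever $M$ has right-bounded and $N$ has left-bounded homology.

\medskip\noindent
The proof in \cite{HJ} begins with projective and injective
resolutions, using lemmas from \cite{HJCM} which rest on closure
properties of Gorenstein modules \cite{Holm}. The flat case needs a
separate argument, involving Kaplansky classes, the existence of
preenvelopes \cite{ELR}, and the duality between Gorenstein flat and
Gorenstein injective dimension. Finally, the syzygy criteria of
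\cite{CFH} lead from modules to complexes. Aung \cite{Aung} extends
the theorem to other ring retracts by the same scheme.

\medskip\noindent
The proof given here needs none of these tools. It differs in three
ways:
\begin{enumerate}
\item The three dimensions are treated together. The flat case becomes
  a statement about $\Ext$, like the other two, once the test modules
  are replaced by their character modules (Lemma \ref{lem:identify}).
\smallskip
\item The two directions are treated together. Restriction of scalars
  along $A\ltimes C\to A$ and along $A\to A\ltimes C$ both preserve
  the relevant Gorenstein modules, by the same horseshoe argument
  (Propositions \ref{prp:transfer} and \ref{prp:modules}).
\smallskip
\item Complexes need no further theory. The two functors carry a
  resolution of either kind to one of the other kind, with the same
  length (Theorem \ref{thm:main}).
\end{enumerate}

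\noindent
Several ingredients are known, and we reprove them. Lemma
\ref{lem:adjoint} and the projective and injective parts of Lemma
\ref{lem:embed} are essentially \cite[Lemmas 2.2, 1.4 and 1.5]{HJ}.
Lemma \ref{lem:A} is \cite[Example 2.8]{HJ}, with a direct argument
like White's \cite[Proposition 2.6]{White}. Injective cogenerators are
due to Auslander and Buchweitz \cite{AB}, and our use of the horseshoe
construction goes back to Auslander and Reiten \cite[Section 5]{AR}.
The classes in Section \ref{sec:transfer} are studied in
\cite{BMS,SZH}. The closest precedent for our method is the work of
Sather-Wagstaff, Sharif and White \cite{SSW1,SSW2}. They exchange the
terms of a coresolution for objects of an injective cogenerator, and
in the flat case they use $C$--flat $C$--cotorsion modules, of which
our test modules are examples. In \cite{SSW2} the theorem above is
quoted as known.

\medskip\noindent
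The statement of Proposition \ref{prp:modules} is not new either. Mao
\cite{Mao} shows that an arbitrary $(A\ltimes C)$--module is
Gorenstein projective, injective or flat precisely when its underlying
$A$--module has the corresponding $C$--Gorenstein property; for $C=A$
compare \cite{CR}. The full text of \cite{Mao} was not available to
us, so the comparison of proofs above concerns \cite{HJ} and
\cite{Aung}.

\medskip\noindent
Section \ref{sec:AxC} contains the computations with $A\ltimes C$.
Section \ref{sec:transfer} contains the proposition on exact functors.
Section \ref{sec:main} recalls the $C$--Gorenstein dimensions and
proves the theorem.

\medskip\noindent
{\bf Setup and notation.}\
We fix a commutative noetherian ring $A$ and a semi-dualizing
$A$--module $C$. Thus $C$ is finitely generated,
$\Ext_A^{\geqslant1}(C,C)=0$, and the homothety map
$A\to\Hom_A(C,C)$ is bijective. (This is equivalent to the condition
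$\RHom_A(C,C)\simeq A$ of \cite{HJ}: if $\varphi$ is a basis of
$\Hom_A(C,C)$ and $\id_C=a\varphi$, then $a$ acts surjectively on
$\Hom_A(C,C)\cong A$, so $a$ is a unit.)

\medskip\noindent
Write $Y^+=\Hom_{\mathbb Z}(Y,\mathbb Q/\mathbb Z)$. We use the
following textbook facts; see \cite[Sections 3.2 and 5.3]{EJ}. Here
$X,Y,N,F,I$ are modules over a commutative noetherian ring, with $N$
finitely generated, $F$ flat and $I$ injective, and all isomorphisms
are natural.
\begin{enumerate}
\item[(S1)] $\Ext^i(N,Y\ten F)\cong\Ext^i(N,Y)\ten F$,\\
  $\Tor_i(N,\Hom(Y,I))\cong\Hom(\Ext^i(N,Y),I)$, and\\
  $N\ten Y^+\cong\Hom(N,Y)^+$.
\smallskip
\item[(S2)] $\Ext^i(X,\Hom(Y,I))\cong\Hom(\Tor_i(Y,X),I)$, and\\
  $\Ext^i(X,Y^+)\cong\Tor_i(Y,X)^+$.
\smallskip
\item[(S3)] $F^+$ is injective, $I^+$ is flat, and $Y\to Y^{++}$ is a
  pure monomorphism. The quotient of a flat module by a pure submodule
  is flat.
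\end{enumerate}
For a class $\sV$ of objects in an abelian category, $\lperp{\sV}$
consists of the objects $X$ with $\Ext^{\geqslant1}(X,V)=0$ for all
$V\in\sV$.

\section{Three lemmas on the trivial extension}
\label{sec:AxC}

\noindent
Let $R=A\ltimes C$. This is $A\oplus C$ with multiplication
$(a,c)(a',c')=(aa',ac'+a'c)$. Restriction of scalars along $A\to R$
and along $R\to A$ gives exact functors
\[
  U\colon\Mod R\to\Mod A, \qquad Z\colon\Mod A\to\Mod R,
  \qquad\text{with } UZ=\id.
\]
There is an exact sequence of $R$--modules
\begin{equation}\label{eq:ses}
  0\to ZC\to R\to ZA\to0.
\end{equation}
Let $\pi\colon R\to C$ be the projection. The map
$r\mapsto\pi(r\,\cdot\,)$ is $R$--linear, and since $C$ is
semi-dualizing we get
\begin{equation}\label{eq:selfdual}
  R\cong\Hom_A(R,C) \ \text{ over } R,
  \qquad \Ext_A^{\geqslant1}(R,C)=0.
\end{equation}

\begin{Definition}\label{def:cases}
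We work in any one of three cases. Each comes with a family of
functors $\Phi$ and a class $\sW_R$ of $R$--modules:
\[
\begin{array}{c|l|l}
  \text{Case} & \text{Functors }\Phi & \sW_R\\ \hline
  \text{(P)} & -\ten_AP,\ \ P\text{ projective over }A
     & \text{projective modules}\\
  \text{(I)} & \Hom_A(-,I),\ \ I\text{ injective over }A
     & \text{injective modules}\\
  \text{(F)} & -\ten_AF,\ \ F\text{ flat over }A
     & \text{flat modules}
\end{array}
\]
In Case (F), call $\Phi$ \emph{special} if $F=I^+$ for an injective
$A$--module $I$. In the other two cases every $\Phi$ is called special.
Define, up to isomorphism,
\[
  \sW_A=\{\Phi C\},\qquad
  \sV_A=\{\Phi C\mid\Phi\text{ special}\},\qquad
  \sV_R=\{\Phi R\mid\Phi\text{ special}\}.
\]
For $S=A,R$ we have $\sV_S\subseteq\sW_S$, and both classes are closed
under finite direct sums. We regard them as classes in
\[
  \sM_S=
  \begin{cases}
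    \Mod S & \text{in Cases (P) and (F)},\\
    (\Mod S)^{\mathrm{op}} & \text{in Case (I)},
  \end{cases}
\]
and we form $\lperp{\sV_S}$ in $\sM_S$. In all three cases, each
$\Phi$ is then a covariant exact functor $\Mod S\to\sM_S$, and it
commutes with $U$ and $Z$.
\end{Definition}

\noindent
By (S1), the special functors in Case (F) satisfy
\begin{equation}\label{eq:plus}
  C\ten_AI^+\cong\Hom_A(C,I)^+, \qquad R\ten_AI^+\cong\Hom_A(R,I)^+.
\end{equation}
The second isomorphism is $R$--linear by naturality. The same applies
to the other uses of (S1) with $N=R$ below.

\begin{Lemma}\label{lem:perp}
Let $N$ be a finitely generated $A$--module such that
$\Ext_A^{\geqslant1}(N,C)=0$. Then $\Phi N\in\lperp{\sV_A}$ for every
$\Phi$.
\end{Lemma}

\begin{proof}
For $Q$ flat and $J$ injective over $A$, (S1) gives
\begin{equation}\label{eq:vanish}
  \Ext_A^{\geqslant1}(N,C\ten_AQ)=0,\qquad
  \Tor^A_{\geqslant1}(N,\Hom_A(C,J))=0.
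\end{equation}
By adjointness, (S2) and \eqref{eq:plus}, the groups to be examined in
the three cases are
\begin{align*}
  \Ext_A^i(N\ten_AP,\,C\ten_AQ)
     &\cong\Hom_A(P,\Ext_A^i(N,C\ten_AQ)),\\
  \Ext_A^i(\Hom_A(C,J),\Hom_A(N,I))
     &\cong\Hom_A(\Tor_i^A(N,\Hom_A(C,J)),I),\\
  \Ext_A^i(N\ten_AF,\,C\ten_AJ^+)
     &\cong(\Tor_i^A(N,\Hom_A(C,J))\ten_AF)^+.
\end{align*}
They vanish for $i\geqslant1$ by \eqref{eq:vanish}.
\end{proof}

\begin{Lemma}\label{lem:adjoint}
An $R$--module $X$ lies in $\lperp{\sV_R}$ if and only if $UX$ lies in
$\lperp{\sV_A}$.
\end{Lemma}

\begin{proof}
For a flat $A$--module $F$ and an injective $A$--module $I$,
\eqref{eq:selfdual} and (S1) give isomorphisms of $R$--modules
\[
  R\ten_AF\cong\Hom_A(R,C\ten_AF),\qquad
  \Hom_A(R,I)\cong R\ten_A\Hom_A(C,I).
\]
Now use \eqref{eq:vanish} with $N=R$. It shows that the right adjoint
$\Hom_A(R,-)$ of $U$ takes an injective resolution of $C\ten_AF$ to an
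injective resolution of $R\ten_AF$. It also shows that the left adjoint
$R\ten_A-$ takes a projective resolution of $\Hom_A(C,I)$ to a
projective resolution of $\Hom_A(R,I)$. In each case, adjointness
therefore yields
\[
  \Ext^i_{\sM_R}(X,\Phi R)\cong\Ext^i_{\sM_A}(UX,\Phi C)
\]
for all $i$ and all $\Phi$.
\end{proof}

\begin{Lemma}\label{lem:embed}
Let $S=A$ or $S=R$. For each $W\in\sW_S$ there is an exact sequence
$0\to W\to V\to W'\to0$ in $\sM_S$ with $V\in\sV_S$ and $W'\in\sW_S$.
For $S=R$ it can be chosen to split in Cases {\rm(P)} and {\rm(I)}.
\end{Lemma}

\begin{proof}
Let $S=A$. In Cases (P) and (I) take $V=W$. In Case (F), tensor $C$
with $0\to F\to F^{++}\to F^{++}/F\to0$. By (S3) this is a pure exact
sequence of flat modules, and $F^+$ is injective.

\medskip\noindent
Let $S=R$. A projective $W$ is a summand of a free module $R\ten_AP$.
If $W$ is injective, embed $UW$ in an injective $A$--module $I$. The
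adjoint map $W\to\Hom_A(R,I)$ is a monomorphism between injective
$R$--modules, so it splits. If $W$ is flat, then the injective module
$W^+$ is a summand of some $\Hom_A(R,I)$, so $W^{++}$ is a summand of
$R\ten_AI^+$ by \eqref{eq:plus}. The composite
$W\to W^{++}\to R\ten_AI^+$ is a pure monomorphism into a flat
$R$--module, and hence has flat cokernel.
\end{proof}

\section{Coresolutions and exact functors}
\label{sec:transfer}

\noindent
In this section each category is a module category or the opposite of
one. Given an exact sequence
\begin{equation}\label{eq:cores}
  0\to X\to W^0\to W^1\to\cdots,
\end{equation}
we call $X^n=\Ker(W^n\to W^{n+1})$, $n\geqslant0$, its \emph{kernels}.
Thus $X^0\cong X$.

\begin{Definition}\label{def:G}
Let $\sV\subseteq\sW$ be classes of objects which contain $0$ and are
closed under isomorphisms and finite direct sums. The pair $(\sW,\sV)$
is \emph{admissible} if $\sW\subseteq\lperp{\sV}$ and each $W\in\sW$
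fits into an exact sequence $0\to W\to V\to W'\to0$ with $V\in\sV$ and
$W'\in\sW$.

\medskip\noindent
For such a pair, $\sG(\sW,\sV)$ is the class of objects $X$ which admit
an exact sequence \eqref{eq:cores} with all $W^n$ in $\sW$ and all
kernels in $\lperp{\sV}$.
\end{Definition}

\noindent
Clearly $\sW\subseteq\sG(\sW,\sV)\subseteq\lperp{\sV}$. The class
$\sG(\sW,\sV)$ is closed under finite direct sums, and it contains all
kernels of the sequences which define it.

\begin{Lemma}\label{lem:shift}
Let $\sV$ be any class, and suppose that $X$ and all $W^n$ in the exact
sequence \eqref{eq:cores} lie in $\lperp{\sV}$. Then the kernels lie in
$\lperp{\sV}$ if and only if $\Hom(-,V)$ leaves \eqref{eq:cores} exact
for every $V\in\sV$.
\end{Lemma}

\begin{proof}
Consider the sequences $0\to X^n\to W^n\to X^{n+1}\to0$. The functor
$\Hom(-,V)$ leaves \eqref{eq:cores} exact if and only if every map
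$\Hom(W^n,V)\to\Hom(X^n,V)$ is onto, that is, $\Ext^1(X^{n+1},V)=0$ for
all $n\geqslant0$. Since $\Ext^{i+1}(X^{n+1},V)\cong\Ext^i(X^n,V)$ for
$i\geqslant1$, the claim follows by induction on $n$.
\end{proof}

\noindent
The next result is the core of the proof.

\begin{Proposition}\label{prp:transfer}
For $j=1,2$ let $(\sW_j,\sV_j)$ be an admissible pair in a category
$\sM_j$, and put $\sG_j=\sG(\sW_j,\sV_j)$. Let $T\colon\sM_1\to\sM_2$
be an exact functor such that:
\begin{enumerate}
\item $T(\sG_1)\subseteq\lperp{\sV_2}$.
\item For each $V\in\sV_1$ there is an exact sequence
  \[
    0\to TV\to H\to TG\to0
  \]
  with $H\in\sG_2$ and $G\in\sG_1$.
\end{enumerate}
Then $T(\sG_1)\subseteq\sG_2$.
\end{Proposition}

\begin{proof}
Let $\sE$ be the smallest class in $\sM_2$ which contains
$T(\sG_1)\cup\sG_2$ and is closed under extensions. By (1) we have
$\sE\subseteq\lperp{\sV_2}$. Write $X\prec Y$ if there is a
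monomorphism $X\to Y$ with cokernel in $\sE$. This relation is
transitive, because the cokernel of a composite of two monomorphisms is
an extension of their cokernels. We claim:
\begin{equation}\tag{$*$}
  \text{For each $X\in\sE$ there is $V\in\sV_2$ with $X\prec V$.}
\end{equation}

\noindent
For $H\in\sG_2$, Definition \ref{def:G} gives $H\prec W_2\prec V_2$
with $W_2\in\sW_2$ and $V_2\in\sV_2$. For $G\in\sG_1$, Definition
\ref{def:G}, exactness of $T$ and (2) give
\[
  TG\prec TW_1\prec TV_1\prec H
\]
with $W_1\in\sW_1$, $V_1\in\sV_1$ and $H\in\sG_2$. So $(*)$ holds for
the objects of $T(\sG_1)\cup\sG_2$.

\medskip\noindent
Next let $0\to X'\to X\to X''\to0$ be exact, with $X',X''\in\sE$, and
suppose that $X'\prec V'$ and $X''\prec V''$ with $V',V''\in\sV_2$.
Since $\Ext^1(X'',V')=0$, the map $X'\to V'$ extends to $X$. Together
with $X\to X''\to V''$ this defines a map $X\to V'\oplus V''$. By the
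Snake Lemma it is a monomorphism, and its cokernel is an extension of
$V''/X''$ by $V'/X'$. Hence $X\prec V'\oplus V''$, and $(*)$ is proved.

\medskip\noindent
Repeated use of $(*)$ gives every $X\in\sE$ an exact sequence
\eqref{eq:cores} with terms in $\sV_2\subseteq\sW_2$ and kernels in
$\sE\subseteq\lperp{\sV_2}$. Thus $T(\sG_1)\subseteq\sE\subseteq\sG_2$.
\end{proof}

\section{$C$--Gorenstein dimensions and change of rings}
\label{sec:main}

\noindent
We recall \cite[Definitions 2.7 and 2.9]{HJ}.

\begin{Definition}\label{def:CG}
Below, $P^n,Q$ denote projective, $I_n,J$ injective, and $F^n$ flat
$A$--modules. Conditions involving $Q$ or $J$ are required for all $Q$
or $J$. An $A$--module $M$ is called:
\begin{enumerate}
\item[(P)] \emph{$C$--Gorenstein projective} if
  $\Ext_A^{\geqslant1}(M,C\ten_AQ)=0$ and there is an exact sequence
  \[
    0\to M\to C\ten_AP^0\to C\ten_AP^1\to\cdots
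  \]
  which $\Hom_A(-,C\ten_AQ)$ leaves exact;
\item[(I)] \emph{$C$--Gorenstein injective} if
  $\Ext_A^{\geqslant1}(\Hom_A(C,J),M)=0$ and there is an exact sequence
  \[
    \cdots\to\Hom_A(C,I_1)\to\Hom_A(C,I_0)\to M\to0
  \]
  which $\Hom_A(\Hom_A(C,J),-)$ leaves exact;
\item[(F)] \emph{$C$--Gorenstein flat} if
  $\Tor^A_{\geqslant1}(\Hom_A(C,J),M)=0$ and there is an exact sequence
  \[
    0\to M\to C\ten_AF^0\to C\ten_AF^1\to\cdots
  \]
  which $\Hom_A(C,J)\ten_A-$ leaves exact.
\end{enumerate}

\noindent
Complexes are indexed homologically. If the homology of an $A$--complex
$M$ is right-bounded, then $\CGpd M$ is the infimum of the numbers
$\sup\{n\mid X_n\neq0\}$, where $X$ runs through the right-bounded
complexes of $C$--Gorenstein projective modules with $X\simeq M$ in the
derived category $\sD(A)$. With $C$--Gorenstein flat modules one
obtains $\CGfd M$. If the homology of $N$ is left-bounded, then
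$\CGid N$ is the infimum of the numbers $\sup\{n\mid X_{-n}\neq0\}$,
where $X\simeq N$ is a left-bounded complex of $C$--Gorenstein
injective modules.

\medskip\noindent
Replacing the pair $(A,C)$ by $(R,R)$ gives the ordinary Gorenstein
projective, injective and flat $R$--modules, and the dimensions
$\Gpd_R$, $\Gid_R$ and $\Gfd_R$. For an $A$--complex $M$, the symbol
$\Gpd_{A\ltimes C}M$ means $\Gpd_RZM$, and likewise for the other two.
\end{Definition}

\begin{Lemma}\label{lem:identify}
The pairs $(\sW_A,\sV_A)$ and $(\sW_R,\sV_R)$ are admissible. In Cases
{\rm(P)}, {\rm(I)}, {\rm(F)} respectively:
\begin{enumerate}
\item $\sG_A:=\sG(\sW_A,\sV_A)$ is the class of $C$--Gorenstein
  projective, injective, flat $A$--modules.
\item $\sG_R:=\sG(\sW_R,\sV_R)$ is the class of Gorenstein projective,
  injective, flat $R$--modules.
\end{enumerate}
\end{Lemma}

\begin{proof}
Lemma \ref{lem:perp} with $N=C$ gives $\sW_A\subseteq\lperp{\sV_A}$.
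The inclusion $\sW_R\subseteq\lperp{\sV_R}$ is trivial in Cases (P) and
(I), and follows from \eqref{eq:plus} and (S2) in Case (F). So both
pairs are admissible by Lemma \ref{lem:embed}.

\medskip\noindent
By Lemma \ref{lem:shift}, the class $\sG_S$ consists of those
$X\in\lperp{\sV_S}$ which have an exact sequence \eqref{eq:cores}, with
terms in $\sW_S$, that stays exact under $\Hom_{\sM_S}(-,V)$ for all
$V\in\sV_S$. For $S=A$ this is Definition \ref{def:CG}. In Cases (P)
and (I) the wording is the same. In Case (F) use \eqref{eq:plus} and
(S2), together with the fact that $(-)^+$ is exact and faithful.

\medskip\noindent
For $S=R$ we obtain the definition in the same way, except that the
projective or injective test modules are restricted to those of the
form $R\ten_AP$ or $\Hom_A(R,I)$. This makes no difference, since all
others are summands of these by Lemma \ref{lem:embed}.
\end{proof}

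\begin{Lemma}\label{lem:A}
For every $\Phi$, the module $\Phi A$ lies in $\sG_A$.
\end{Lemma}

\begin{proof}
Choose an exact sequence $L=(\cdots\to A^{n_1}\to A^{n_0}\to C\to0)$.
Since $C$ is semi-dualizing,
\[
  K=\Hom_A(L,C)\cong(0\to A\to C^{n_0}\to C^{n_1}\to\cdots)
\]
is exact. The biduality maps of $A$ and $C$ with respect to $C$ are
bijective, so $\Hom_A(K,C)\cong L$ is exact as well. By Lemma
\ref{lem:shift} with $\sV=\{C\}$, each kernel $N$ of $K$ satisfies
$\Ext_A^{\geqslant1}(N,C)=0$. Now $\Phi K$ is an exact sequence of the
form \eqref{eq:cores} with $X=\Phi A$ and terms in $\sW_A$. Its kernels
$\Phi N$ lie in $\lperp{\sV_A}$ by Lemma \ref{lem:perp}.
\end{proof}

\begin{Proposition}\label{prp:modules}
In all three cases, $Z(\sG_A)\subseteq\sG_R$ and
$U(\sG_R)\subseteq\sG_A$.
\end{Proposition}

\begin{proof}
Apply Proposition \ref{prp:transfer} to $Z\colon\sM_A\to\sM_R$ and to
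$U\colon\sM_R\to\sM_A$. Condition (1) holds for both functors by Lemma
\ref{lem:adjoint} and $UZ=\id$. To check (2), let $\Phi$ be special.

\medskip\noindent
For $Z$, apply $\Phi$ to \eqref{eq:ses}. This gives the exact sequence
\[
  0\to Z\Phi C\to\Phi R\to Z\Phi A\to0
\]
in $\sM_R$, where $\Phi R\in\sW_R\subseteq\sG_R$, and $\Phi A\in\sG_A$
by Lemma \ref{lem:A}.

\medskip\noindent
For $U$, the same lemma shows that $U\Phi R\cong\Phi A\oplus\Phi C$
lies in $\sG_A$. So we can take $H=U\Phi R$ and $G=0$.
\end{proof}

\begin{Theorem}[Holm and J\o rgensen]\label{thm:main}
Let $M$ be an $A$--complex with right-bounded homology and $N$ an
$A$--complex with left-bounded homology. Then
\begin{align*}
  \CGpd M&=\Gpd_{A\ltimes C}M,\\
  \CGid N&=\Gid_{A\ltimes C}N,\\
  \CGfd M&=\Gfd_{A\ltimes C}M.
\end{align*}
\end{Theorem}

\begin{proof}
Fix one of the three cases, and in Case (I) write $M$ for $N$. Being
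exact, $Z$ and $U$ induce functors between $\sD(A)$ and $\sD(R)$. They
do not change the set of degrees in which a complex has non-zero terms.
We apply Proposition \ref{prp:modules} termwise.

\medskip\noindent
If $X$ is a complex of modules from $\sG_A$ with $X\simeq M$ in
$\sD(A)$, then $ZX$ is a complex of modules from $\sG_R$ with
$ZX\simeq ZM$ in $\sD(R)$. If $Y$ is a complex of modules from $\sG_R$
with $Y\simeq ZM$ in $\sD(R)$, then $UY$ is a complex of modules from
$\sG_A$ with $UY\simeq UZM=M$ in $\sD(A)$. In view of Lemma
\ref{lem:identify}, the two sides of each equality are therefore the
infimum of the same set of numbers.
\end{proof}

\begin{Remark}
Here is why the proof of Proposition \ref{prp:transfer} passes to the
closure under extensions. Take a $C$--Gorenstein projective module $M$
and the first step $M\subseteq C\ten_AP$ of its coresolution, with
cokernel $M^1$. The cokernel of $ZM\to R\ten_AP$ is an extension of
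$ZP$ by $ZM^1$, and it is not annihilated by $C$ unless $M^1=0$. So a
construction which applies only to $A$--modules, such as
\cite[Lemma 2.12]{HJ}, cannot be repeated as it stands. The cokernel
does lie in $\sE$, where the construction can continue.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Aung}
P.~P. Aung, \emph{Gorenstein dimensions over some rings of the form
$R\oplus C$}, arXiv:1408.1123.

\bibitem{AB}
M.~Auslander and R.-O. Buchweitz, \emph{The homological theory of
maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France
(N.S.) \textbf{38} (1989), 5--37.

\bibitem{AR}
M.~Auslander and I.~Reiten, \emph{Applications of contravariantly
finite subcategories}, Adv. Math. \textbf{86} (1991), 111--152.

\bibitem{BMS}
V.~Becerril, O.~Mendoza and V.~Santiago, \emph{Relative Gorenstein
objects in abelian categories}, arXiv:1810.08524.

\bibitem{CR}
X.-W. Chen and W.~Ren, \emph{Frobenius functors and Gorenstein
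homological properties}, arXiv:2008.11467.

\bibitem{CFH}
L.~W. Christensen, A.~Frankild and H.~Holm, \emph{On Gorenstein
projective, injective and flat dimensions---a functorial description
with applications}, J. Algebra \textbf{302} (2006), 231--279.

\bibitem{EJ}
E.~E. Enochs and O.~M.~G. Jenda, \emph{Relative homological algebra},
de Gruyter Exp. Math., vol.~30, Walter de Gruyter, Berlin, 2000.

\bibitem{ELR}
E.~E. Enochs and J.~A. L\'opez-Ramos, \emph{Kaplansky classes}, Rend.
Sem. Mat. Univ. Padova \textbf{107} (2002), 67--79.

\bibitem{Holm}
H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl.
Algebra \textbf{189} (2004), 167--193.

\bibitem{HJCM}
H.~Holm and P.~J\o rgensen, \emph{Cohen--Macaulay injective,
projective, and flat dimension}, arXiv:math/0405523.

\bibitem{HJ}
H.~Holm and P.~J\o rgensen, \emph{Semi-dualizing modules and related
Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{205}
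(2006), 423--445; arXiv:math/0405526.

\bibitem{Mao}
L.~Mao, \emph{$C$-Gorenstein projective, injective, flat modules and
trivial ring extensions}, Georgian Math. J. (2025),
doi:10.1515/gmj-2025-2045.

\bibitem{SSW1}
S.~Sather-Wagstaff, T.~Sharif and D.~White, \emph{Stability of
Gorenstein categories}, J. Lond. Math. Soc. (2) \textbf{77} (2008),
481--502.

\bibitem{SSW2}
S.~Sather-Wagstaff, T.~Sharif and D.~White, \emph{AB-contexts and
stability for Gorenstein flat modules with respect to semidualizing
modules}, Algebr. Represent. Theory \textbf{14} (2011), 403--428.

\bibitem{SZH}
W.~Song, T.~Zhao and Z.~Huang, \emph{One-sided Gorenstein
subcategories}, arXiv:2006.12308.

\bibitem{White}
D.~White, \emph{Gorenstein projective dimension with respect to a
semidualizing module}, J. Commut. Algebra \textbf{2} (2010), 111--137.

\end{thebibliography}

\end{document}
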